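\documentclass[aip,jap,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Qt}{Q_\mathrm{t}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Self-excitation of barrier-charging waves and ultralow-frequency current oscillations in polycrystalline silicon films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a chain of grain-boundary barriers above a conducting substrate, in series with a passive load, can oscillate at constant voltage although its static characteristic is strictly increasing. We obtain the dispersion law of the waves responsible, explicit conditions for their excitation, and conditions under which the frequency rises with voltage and falls with illumination.
\end{abstract}

\maketitle

Lightly doped polysilicon films on oxidized silicon generate current oscillations at $5{\cdot}10^{-3}$--$2{\cdot}10^{-1}$~Hz under a constant voltage.\cite{DPSS} Voltage raises their frequency and light lowers it, contrary to what trap-charging waves in a compensated crystal would give. Dorosinets \emph{et al.}\cite{DPSS} therefore attributed the effect to waves of charging of the grain-boundary barriers. Their argument was qualitative, and we know of no later derivation of the dispersion law or of the instability. We derive both here, using only thermionic emission, trapping with a constant cross section, and the field effect of the substrate. The work is theoretical: the statements in italics are proved for the model (\ref{flux})--(\ref{bc}).

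Consider a $p$-type film as a chain of $M$ boundaries, with grain size $L$, acceptor concentration $N$, and $\Qt$ traps per unit area of a boundary. Potentials are measured from the substrate in units of $k_\mathrm{B}T/q$. Boundary $j$ holds $Q_j$ holes per unit area, has potential $\varphi_j$, and separates grains with hole quasi-Fermi potentials $\mu_j$ and $\mu_{j+1}$. The thermionic fluxes that reach it from the two sides are $F_*e^{\mu_j-\varphi_j}$ and $F_*e^{\mu_{j+1}-\varphi_j}$, with $F_*$ constant.\cite{Seto,PS} Let $J$ be their difference, $S_j$ their sum, and $F_j$ their geometric mean, and put $u_j=\mu_j-\mu_{j+1}$. The model is
\begin{gather}
J=2F_j\sinh(u_j/2),\quad S_j=J\coth(u_j/2),\label{flux}\\
Q_j+P(F_j)-NL=C\varphi_j,\label{charge}\\
dQ_j/dt=aS_j(\Qt-Q_j)-\gamma Q_j,\label{kin}\\
\mu_1=V,\qquad \mu_{M+1}=U(J).\label{bc}
\end{gather}
Here $a$ is the capture cross section and $\gamma>0$ is the rate at which a filled trap empties. Light increases $\gamma$. The number of free holes per grain, per unit area, is a nondecreasing function $P\ge0$. For depleted grains $P=\kappa F$ with small $\kappa$.

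Equation (\ref{charge}) is the gradual-channel approximation, $C$ being the capacitance between a grain and the substrate per unit boundary area. Using one flux $J$ for all boundaries presumes slow trapping, $Ma\Qt\ll\tanh(u_j/2)$. The load $U(J)$ represents whatever responds instantaneously between the chain and the grounded terminal: a stretch of film with fast traps, the collecting contact, or a measuring resistor. We assume $U(0)=0$ and $r\equiv JU'(J)\ge0$, and take $P$ and $U$ to be analytic. Until stated otherwise, all material parameters may differ from one boundary to the next.

We begin with the linear response. For a perturbation proportional to $e^{st}$ about a steady state, Eq.~(\ref{kin}) gives $\delta Q_j=\chi_j\,\delta\ln S_j$, where
\begin{gather*}
\chi_j=\frac{\gamma Q_j}{s+\nu_j},\qquad \nu_j=\gamma+aS_j,\\
\chi_j|_{s=0}=X_j\equiv Q_j(1-Q_j/\Qt).
\end{gather*}
Write $b_j=\tanh(u_j/2)$, $A_j=C+F_jP'(F_j)$, and $W_j=A_j+(1-b_j^2)\chi_j$. The definitions of the fluxes give
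\begin{align*}
\delta\ln F_j&=\delta\ln J-\delta u_j/(2b_j),\\
\delta\ln S_j&=\delta\ln J-(1-b_j^2)\,\delta u_j/(2b_j),\\
\delta\varphi_j&=(\delta\mu_j+\delta\mu_{j+1})/2-\delta\ln F_j .
\end{align*}
Substitution in Eq.~(\ref{charge}) yields
\begin{gather}
\delta\mu_j=z_j^{-1}\delta\mu_{j+1}+y_j\,\delta\ln J,\label{rec}\\
z_j=\frac{W_j+Cb_j}{W_j-Cb_j},\qquad
y_j=\frac{2b_j(A_j+\chi_j)}{W_j+Cb_j}.\nonumber
\end{gather}
With $\chi_j=0$ the same relation describes variations at frozen $Q_j$.

\emph{For every $V>0$ there is exactly one steady state, and its static differential conductance is positive.} To see this, fix $J>0$ and work back from $\mu_{M+1}=U(J)$. Since
\[
\varphi_j=\mu_{j+1}+\ln[F_*(e^{u_j}-1)/J],
\]
the right side of Eq.~(\ref{charge}) increases from $-\infty$ to $\infty$ as $u_j$ runs over $(0,\infty)$. With the steady value $Q_j=\Qt aS_j/(aS_j+\gamma)$, the left side does not increase. Each $u_j$ is thus a well-defined analytic function of $J$. As $J\to0$, all $u_j\to0$ and $\mu_1\to0$. As $J\to\infty$, $\mu_1\to\infty$, because $J\le F_*e^{\mu_1+NL/C}$. Finally, $d\mu_1/dJ>0$ by Eq.~(\ref{rec}), whose coefficients are positive at $\chi_j=X_j$.

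The same argument at frozen $Q_j$ shows that $J$ and $S_j$ are analytic functions of $V,Q_1,\dots,Q_M$. Hence Eq.~(\ref{kin}) is a closed system of ordinary differential equations. Its solutions stay in the box $0\le Q_j\le\Qt$.

The dispersion law follows from Eq.~(\ref{rec}). For a run of boundaries in the same state, set $\delta J=0$ and $z=e^{ikL}$. Then $W=-iCb\cot(kL/2)$, so that
\begin{equation}
s(k)=-\nu-\frac{\gamma Q\,(1-b^2)}{A+iCb\cot(kL/2)}.\label{disp}
\end{equation}
For long waves, $s\simeq-\nu+ikL\gamma Q/(C\sinh u)$. Barrier-charging waves therefore have linear dispersion and travel against the hole drift. They are damped at every $k$, so any oscillation must be sustained by the ends of the chain.

At constant voltage, $\delta\mu_1=0$ and $\delta\mu_{M+1}=r\,\delta\ln J$. For $\re s\ge0$ we have $\re W_j>Cb_j$, and Eq.~(\ref{rec}) shows that a mode with $\delta J=0$ vanishes identically. The eigenvalues in this half-plane are thus exactly the roots of
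\begin{equation}
r+Z(s)=0,\qquad Z(s)=\sum_{j=1}^M y_j\prod_{l=j}^M z_l .\label{char}
\end{equation}
This equation describes delayed negative feedback. A rise of current lifts the potential of the collecting end. The wave carries the lift upstream, where it raises the first barrier and reduces the current.

\emph{For any disorder and any load, the steady state is asymptotically stable unless}
\begin{equation}
\sum_{j=1}^M\frac{Cb_jX_j}{A_j(A_j+X_j)}\ge1 .\label{nec}
\end{equation}
By conjugation it suffices to take $\re s\ge0$ and $\im s\ge0$. Drop the index $j$. Then $\chi$ lies in the lower half of the disk with diameter $[0,X]$. The map $\chi\mapsto z$ is real, fractional-linear and decreasing, with its pole outside this disk. So $z$ lies in the upper half of the disk with diameter $[z(X),z(0)]\subset(1,\infty)$. It follows that $0\le\arg z\le\alpha<\pi/2$, where
\begin{align*}
\sin\alpha&=\frac{z(0)-z(X)}{z(0)+z(X)}
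=\frac{Cb(1-b^2)X}{A^2-C^2b^2+(1-b^2)AX}\\
&\le\frac{CbX}{A(A+X)},
\end{align*}
because $A\ge C$. Next, $y$ is a positive multiple of $(\chi+A)/(\chi+B)$ with $B=(A+Cb)/(1-b^2)>A$, so $-\pi/2<\arg y\le0$. If (\ref{nec}) fails, then $\sum\alpha_j\le(\pi/2)\sum\sin\alpha_j<\pi/2$. Every term of $Z$ then has a positive real part, and Eq.~(\ref{char}) has no root.

Since $b_j<u_j/2$ and $\sum u_j\le V$, condition (\ref{nec}) requires
\begin{equation}
CV>2A_j(1+A_j/X_j)\label{nec2}
\end{equation}
at some boundary. In particular $V>2$. The required voltage grows when free holes become numerous (large $A_j$), and it diverges when the traps fill ($X_j\to0$).

A growing mode cannot end in switching to another constant current. \emph{If Eq.~(\ref{char}) has a root with $\re s>0$ at voltage $V$, then for almost every initial charge distribution the current is bounded and has no limit as $t\to\infty$. Moreover, solutions with periodic, nonconstant current branch from the steady state at a threshold voltage below $V$.}

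We first show that a solution which stays in the box for all real $t$ and has constant $J$ is steady. At fixed $J$ and $\mu_1$ we have $\varphi_1=\mu_1+\ln[F_*(1-e^{-u_1})/J]$. By Eq.~(\ref{charge}), $Q_1$ then increases with $u_1$, so $S_1$ decreases with $Q_1$. Equation (\ref{kin}) for $Q_1$ becomes a scalar equation whose right side has slope at most $-\gamma$. Unless $dQ_1/dt=0$, this derivative grows exponentially backward in time, which contradicts boundedness. Hence $Q_1$ and $\mu_2$ are constant, and the argument repeats down the chain.

If $J(t)$ converges, every solution in the $\omega$-limit set has constant $J$, so the trajectory tends to the unique steady state. It then eventually lies on a local center-stable manifold,\cite{Kelley} whose dimension is less than $M$. Such initial data have measure zero. The current is bounded because it is continuous on the box.

For the last assertion, note that $s=0$ is never an eigenvalue, since $Z(0)>0$. The product $\prod_{j<l}(s_j+s_l)$ over pairs of eigenvalues is analytic in $V$ and nonzero for $V\le2$. Imaginary eigenvalues therefore occur only at isolated voltages. At one of these, below the given $V$, the number of eigenvalues with $\re s>0$ changes. Such a change at an isolated parameter value, with nonsingular Jacobian, implies bifurcation of nonconstant periodic solutions (Hopf's theorem in the form that allows multiple eigenvalues\cite{CMY}). Their current is nonconstant by the argument above.

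An exact example shows that growing modes occur. Take $M=4$, $P=0$, and identical boundaries with equal $Q_j$ and $u_j=\ln95$, adjusting $N$ in each grain to satisfy Eq.~(\ref{charge}). Then $b=47/48$ and $Z=(1+\chi/C)(z^4-1)$. At $z=2+4i$,
\begin{gather*}
\frac{\chi}{C}=\frac{48(77-376i)}{1615},\qquad
1+\frac{\chi}{C}=\frac{47(113-384i)}{1615},\\
z^4-1=-(113+384i),\qquad Z=-88595/19 .
\end{gather*}
For $r=88595/19$ there is thus an eigenvalue
\[
s=\nu\Bigl[\frac{19(77+376i)}{83184}\,\frac XC-1\Bigr],
\]
whose real part is positive whenever $X\ge57C$.

A long depleted film needs no such adjustment. From now on the grains and boundaries are identical and $P=\kappa F$. Let $M\to\infty$ and $\kappa\to0$, keeping fixed $K=MC$, the function $CU(J)$, and the steady flux. In this limit the charge induced by the substrate stays comparable with $\Qt$. With $x=j/M$, the steady profile obeys
\begin{gather}
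dQ/dx=-Ku,\quad aJ\coth(u/2)\,(\Qt-Q)=\gamma Q,\label{prof}\\
Q(0)=NL+CV,\qquad Q(1)=NL+CU(J).\nonumber
\end{gather}
We consider any $J$ for which $0<u(1)<\infty$. The solution then extends back to $x=0$ with $Q<\Qt$, because $u$ vanishes linearly at $Q=\Qt$, and it determines $CV$.

To justify the limit, write Eq.~(\ref{charge}) as
\[
Q_j-NL-C\mu_{j+1}=C\ln[F_*(e^{u_j}-1)/J]-\kappa F_j .
\]
The right side tends to zero uniformly for $u_j$ in compact subsets of $(0,\infty)$, and the steady $Q_j$ has a negative derivative with respect to $u_j$. Therefore $C\mu_j=C\mu_{j+1}+Ku_j/M$ is a consistent Euler scheme for Eq.~(\ref{prof}), and it converges uniformly.

We label the ends $x=0$ and $x=1$ by ``in'' and ``out''. Along the film $Q$ falls and $u$ rises. Indeed, $dQ=X\,d\ln S$ and $d\ln S=-du/\sinh u$ give
\begin{equation}
d\ln u/dx=K\sinh u/X .\label{du}
\end{equation}
Introduce the travel time $\theta$ of the wave (\ref{disp}) by $d\theta=K\sinh u\,dx/(\gamma Q)$ and $\theta(0)=0$. Equation (\ref{du}) becomes $\nu\,d\theta=du/u$, and the full transit time is
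\begin{equation}
\tau=\int_0^1\frac{K\sinh u}{\gamma Q}\,dx
=\int_{u_\inn}^{u_\out}\frac{du}{u\,\nu}.\label{tau}
\end{equation}
Uniformly on compact subsets of $\re s\ge0$, we have $y_j\to\sinh u$ and $M\ln z_j\to(s+\nu)\,d\theta/dx$. Hence $\prod_{l<j}z_l^{-1}\to(u_\inn/u)e^{-s\theta}$. After multiplication by $C/(u_\inn\prod_l z_l)$, Eq.~(\ref{char}) converges to
\begin{equation}
\hat h(s)+me^{-s\tau}=0,\qquad
\hat h(s)=\int_0^\tau h\,e^{-s\theta}d\theta,\label{lim}
\end{equation}
where $m=Cr/u_\out$, and $h=\gamma Q/u$ is positive and strictly decreasing.

The main result is as follows. \emph{Without a load ($Cr=0$), Eq.~(\ref{lim}) has no root with $\re s\ge0$. With a load, the frequency $f=|\im s|/2\pi$ of every such root lies in one of the bands}
\begin{equation}
(n-\tfrac12)/\tau<f<n/\tau,\qquad n=1,2,\dots\label{band}
\end{equation}
\emph{The $n$th band contains a root with $\re s\ge\tau^{-1}\ln g_n$ whenever}
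\begin{equation}
g_n\equiv\frac{(n-\frac12)\,\pi\,Cr\,u_\inn}{\gamma Q_\inn\,\tau\,u_\out}>1 .\label{gain}
\end{equation}
\emph{Consequently, for any profile (\ref{prof}) and any $Cr>0$, a sufficiently long and sufficiently depleted chain oscillates spontaneously.}

For real $s\ge0$ the left side of Eq.~(\ref{lim}) is positive. Let $s=\sigma+i\omega$ with $\sigma\ge0$ and $\omega>0$, and put $w=he^{-\sigma\theta}$. We use the classical positivity of the sine transform of a decreasing function.\cite{Polya} Integration by parts gives
\begin{align*}
-\omega\im\hat h={}&w(\tau)(1-\cos\omega\tau)\\
&-\int_0^\tau w'\,(1-\cos\omega\theta)\,d\theta>0 .
\end{align*}
The imaginary part of Eq.~(\ref{lim}) then requires $m\sin\omega\tau<0$. This excludes $m=0$ and proves (\ref{band}). Another integration by parts gives
\begin{equation}
s\hat h=h(0)-h(\tau)e^{-s\tau}+\int_0^\tau h'e^{-s\theta}d\theta .\label{parts}
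\end{equation}
Thus $|s\hat h|\le2h(0)$, and $s\hat h\to h(0)$ as $\sigma\to\infty$.

On the half-strip $\sigma\ge0$, $(2n-1)\pi\le\omega\tau\le2n\pi$, define the continuous map
\[
\Phi(s)=\tau^{-1}[\ln m-\ln\hat h(s)+(2n-1)\pi i],
\]
with $-\pi<\arg\hat h<0$. Its fixed points solve Eq.~(\ref{lim}). We have $(2n-1)\pi<\tau\im\Phi<2n\pi$ and
\[
\tau\re\Phi\ge\ln\frac{m\omega}{2h(0)}\ge\ln g_n>0 .
\]
Also $|s\hat h|\ge c>0$ on the half-strip, since $s\hat h$ has no zero there and has a nonzero limit. Hence $\tau\re\Phi\le\ln(m|s|/c)$. For large $\sigma_1$, $\Phi$ therefore maps the rectangle $0\le\sigma\le\sigma_1$ of the half-strip into itself, and Brouwer's theorem gives the required root. By Hurwitz's theorem this root is a limit of eigenvalues of the finite chains. Since $g_n>1$ for large $n$, these chains have growing modes, and oscillations follow as shown above. Any prescribed number of modes can grow at once.

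We now turn to the dependence on voltage. \emph{If $Q_\out\ge\Qt/2$ and $Cr>X_\out$, then $d\tau/dV<0$, so all the bands (\ref{band}) move up with voltage.}

Let $\xi=\ln(S/J)=\ln\coth(u/2)$, so that $d\xi/dx=-Ku/X$. Let a dot denote $d/d\ln J$. The boundary condition gives $\dot\xi(1)=Cr/X_\out-1>0$. Since $u$ is a function of $\xi$ and $X$ is a function of $S=Je^\xi$,
\[
\frac{d\dot\xi}{dx}=c_1(x)\,\dot\xi-c_2(x),\qquad
c_2=Ku\,\frac{d(1/X)}{d\ln S},
\]
with $c_1$ continuous. Here $c_2\ge0$, because $Q\ge\Qt/2$ throughout. Integrating back from $x=1$ gives $\dot\xi>0$ everywhere. So $u$ falls and $Q$ rises at every point. Then $V$ rises with $Q(0)$, and the first integrand in Eq.~(\ref{tau}) falls, as claimed. Physically, the injected charge lowers the barriers and shifts the voltage to the load, and the wave speeds up.

In the limiting model the rise is unbounded. Suppose $NL<\Qt$ and $U$ reaches $V_\mathrm{F}=(\Qt-NL)/C$ at a finite flux, with $Cr>0$ there. On approaching that flux, $V\to V_\mathrm{F}$, $Q\to\Qt$ and $u\to0$, so $\tau\to0$. The ratio $u_\out/u_\inn$ stays bounded by Eq.~(\ref{du}), since $\sinh u/X=2aJ\Qt\cosh^2(u/2)/(\gamma Q^2)$. Hence $g_1\to\infty$: the fundamental mode is unstable and its frequency tends to infinity.

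Light may act on the load as well as on the traps. Let $\beta=(\partial\ln J/\partial\ln\gamma)_U$ be the photosensitivity of the load, and let
\[
Z_0=Mu_\out\int_0^1\frac{\sinh u}{u}\,dx
\]
be the limiting form of $Z(0)$. \emph{At fixed voltage, light moves all the bands down if $\beta\ge2+Z_0/r$, and up if $\beta\le1$.}

Now let a dot denote $d/d\ln\gamma$, and put $\eta=\dot J/J$. Equation (\ref{prof}) gives
\[
\dot u=(\eta-1-\dot Q/X)\sinh u,\qquad d\dot Q/dx=-K\dot u,
\]
with $\dot Q(0)=0$. By Eq.~(\ref{du}) the solution is
\[
\dot Q(x)=-(\eta-1)\,Ku(x)\int_0^x\frac{\sinh u}{u}\,dx' .
\]
The load imposes $\dot Q(1)=Cr(\eta-\beta)$, whence $\eta-1=r(\beta-1)/(r+Z_0)$. The logarithmic derivative of the first integrand in Eq.~(\ref{tau}) is
\[
(\eta-1-\dot Q/X)\cosh u-1-\dot Q/Q .
\]
If $\beta\ge2+Z_0/r$, then $\eta\ge2$ and $\dot Q\le0$, so this expression is positive. If $\beta\le1$, then $\eta\le1$ and $\dot Q\ge0$, so it is negative.

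At large $g_n$ the individual frequency follows its band. Put $\lambda=s\tau$ and $D=m/[\tau h(0)]$, and write Eq.~(\ref{parts}) as $s\hat h=h(0)(1+\epsilon)$. The root constructed above has $\re\lambda\ge\ln g_n$ and satisfies
\[
\lambda=\ln D+\ln\lambda-\ln(1+\epsilon)+(2n-1)\pi i .
\]
Let $g_n\to\infty$ at a given profile, with the derivatives of the profile and of $\ln r$ with respect to the control parameter ($CV$ or $\ln\gamma$) kept bounded. Using $\theta/\tau$ as the variable in Eq.~(\ref{parts}) shows that $\epsilon$ and its partial derivatives with respect to $\lambda$ and the parameter tend to zero. Thus $\dot\lambda=\dot D/D+o(1)$, which is real up to $o(1)$. Since $\im\lambda=2\pi f\tau>\pi$, we obtain $\dot f/f=-\dot\tau/\tau+o(1)$.

Trap-charging waves were predicted by Kazarinov, Suris, and Fuks\cite{KSF} and studied in compensated germanium,\cite{ZKSF} where current oscillations were also ascribed to them.\cite{ZKK} Their inverse dispersion law is contained in Eq.~(\ref{disp}). If the substrate is removed and $C$ is replaced by $4C_\parallel\sin^2(kL/2)$, with $C_\parallel$ the capacitance between adjacent boundaries, then $\omega\propto1/(k\sinh u)$ for $P=0$ and small $k$. Bryksin and Petrov\cite{BP} found that the bulk law becomes linear when traps are scarce. Here the linear law comes from screening by the substrate.

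For grain boundaries, Doshchanov\cite{Dosh} calculated the admittance under bias and illumination, and Blatter and Greuter\cite{BG} treated barrier dynamics with impact ionization, which we do not need. The idea that unequal end conditions can destabilize a gated channel is due to Dyakonov and Shur,\cite{DS} whose plasma waves rely on carrier inertia. To our knowledge, the self-excitation of slow barrier-charging waves by a passive load, the conditions (\ref{nec}) and (\ref{gain}), and the frequency laws above are new.

The results can be compared with the observations of Ref.~\onlinecite{DPSS} in order of magnitude. In Seto's picture\cite{Seto} the traps fill and free holes appear once $N$ exceeds $\Qt/L$, so condition (\ref{nec2}) suppresses oscillations at higher doping. They were indeed seen only for $NL\lesssim2.2{\cdot}10^{12}$~cm$^{-2}$, while Seto's value of $\Qt$ is about $3{\cdot}10^{12}$~cm$^{-2}$. For a 0.4~$\mu$m film with $L=110$~nm, on an oxide assumed to be 0.5~$\mu$m thick, $C\approx3{\cdot}10^8$~cm$^{-2}$. A bias of 100~V then induces about $10^{12}$~cm$^{-2}$, as the long-film limit supposes. A field of $10^4$~V/cm corresponds to $u\approx4$.

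The frequency is set by the capture rate. For $Q\ge\Qt/2$ and $u\ge2$, the rate $\nu=aS\Qt/Q$ lies between $aJ$ and $2.7aJ$. If $\ln(u_\out/u_\inn)=1$, Eqs.~(\ref{tau}) and (\ref{band}) place the fundamental between $0.5aJ$ and $2.7aJ$. The observed range would correspond, for example, to $a=10^{-18}$~cm$^2$ and current densities of 1--30~mA/cm$^2$. These values are illustrative and are not a fit.

We have not established that this mechanism operated in the original samples, whose load and substrate connection were not reported. The observed effect of light requires a photosensitive load in our model. We have also not determined the amplitude or the stability of the periodic solutions. The simultaneous growth of several modes suggests an origin for the observed two-frequency regime but does not prove it. The mechanism can be tested directly: side probes should show a wave moving against the hole drift, the frequency should depend on the substrate potential, and a long homogeneous film should stop oscillating when its load is short-circuited.

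\end{document}
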